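\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[The target dimension in the local-to-global criterion]{The target dimension in the local-to-global criterion for bi-Lipschitz embeddability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seo proved that a doubling metric space $X$ embeds bi-Lipschitzly into some Euclidean space if a closed subset $Y$ embeds and the Whitney pieces of $X\setminus Y$ embed uniformly. She asked for the least possible dimension. We show that no dimension is lost when the Assouad dimension of $X$ is below $\lceil N/2\rceil$: if $Y$ and the pieces embed into $\R^N$, then so does $X$. This threshold is sharp for every $N$. In general, if $Y$ embeds into $\R^{M_1}$ and the pieces into $\R^{M_2}$, then $X$ embeds in dimension $\max\{M_1+1,2M_2+1\}$, whatever the doubling constant, and this is optimal for Romney's form of the criterion. If $X\setminus Y$ has Nagata dimension $\ell$, then dimension $\max\{M_1+1,M_2+1,2\ell+1,5\}$ suffices. We give applications to finite unions and to spaces of Grushin type.
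\end{abstract}

\maketitle

\section{Introduction}

A map $f$ from a metric space $(X,d)$ to $\R^N$ is $L$-bi-Lipschitz if
\[
L^{-1}d(x,y)\le |f(x)-f(y)|\le L\,d(x,y)\qquad\text{for all }x,y\in X.
\]
Unless we say otherwise, an \emph{embedding} is a bi-Lipschitz map. A space that embeds into some $\R^N$ is doubling. The converse holds after snowflaking the metric \cite{Assouad}. It fails for the Heisenberg group \cite{Semmes} and, according to a recent preprint \cite{OpenAI}, even for compact subsets of Hilbert space. One therefore looks for ways to assemble an embedding from embeddings of simpler parts.

Lang and Plaut \cite{LP} showed that if two sets embed into $\R^{M_1}$ and $\R^{M_2}$, then their union embeds into $\R^{M_1+M_2+1}$. Seo \cite{Seo} treated infinitely many parts. She proved that a complete, uniformly perfect, doubling space embeds, provided that a closed subset $Y$ embeds into $\R^{M_1}$ and enlarged Christ--Whitney cubes of its complement embed uniformly into $\R^{M_2}$. Romney \cite{Romney} removed uniform perfectness and required only the cubes themselves to embed. In this form the criterion has been applied to conformal Grushin spaces \cite{Romney} and to quasiconformal trees \cite{DavidVellis}.

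Seo's target has dimension $M_1+MM_2+1$, where $M$ is a number of colors that grows with the doubling constant and with the distortion on $Y$. The dimension in \cite{Romney} depends on these data as well. The minimal dimension is asked for in \cite[Section 5]{Seo}, and it is the subject of this paper. We use the following hypothesis, which is implied by those of Seo and Romney (Remark \ref{cubes}).

\begin{defn}\label{local}
Let $Y\subset X$ be nonempty and closed, and put $\delta(x)=\dist(x,Y)$. The \emph{Whitney balls} are the balls $W(x)=B(x,\delta(x)/2)$, $x\notin Y$. We say that $X\setminus Y$ admits \emph{uniformly Whitney-local embeddings} into $\R^M$ if there are $r$ and $L$ such that every Whitney ball is a union of $r$ sets, each having an $L$-bi-Lipschitz embedding into $\R^M$.
\end{defn}

Our first result characterizes embeddability into a \emph{given} Euclidean space. We write $\dim_A$ for Assouad dimension.

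\begin{thm}\label{same}
Let $X$ be a metric space with $\dim_AX<\lceil N/2\rceil$, and let $Y\subset X$ be nonempty and closed. Then $X$ embeds into $\R^N$ if and only if
\begin{enumerate}
\item $Y$ embeds into $\R^N$, and
\item $X\setminus Y$ admits uniformly Whitney-local embeddings into $\R^N$.
\end{enumerate}
In that case every embedding $Y\to\R^N$ extends to an embedding $X\to\R^N$. For every $N\ge1$ the equivalence fails for some compact connected $X$ with $\dim_AX=\lceil N/2\rceil$.
\end{thm}

The second result has no restriction on the Assouad dimension.

\begin{thm}\label{formula}
Let $X$ be doubling and $M_1,M_2\ge1$. Suppose that a nonempty closed set $Y\subset X$ embeds into $\R^{M_1}$ and that $X\setminus Y$ admits uniformly Whitney-local embeddings into $\R^{M_2}$.
\begin{enumerate}
\item $X$ embeds into $\R^N$ with $N=\max\{M_1+1,\,2M_2+1\}$. For no pair $(M_1,M_2)$ can this number be lowered.
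\item If $X\setminus Y$ has Nagata dimension at most $\ell$, then $X$ embeds into $\R^N$ with $N=\max\{M_1+1,\,M_2+1,\,2\ell+1,\,5\}$.
\end{enumerate}
\end{thm}

The doubling constant and the given distortions now affect only the distortion of the final map. If $M_1$ and $M_2$ are chosen minimal, every embedding of $X$ needs dimension $\max\{M_1,M_2\}$. So (2) finds the embedding dimension of each individual space to within one, as soon as $\max\{M_1,M_2\}\ge\max\{2\ell,4\}$.

The examples for Theorem \ref{same} satisfy Seo's original hypothesis, and those for Theorem \ref{formula}(1) satisfy Romney's. Under Seo's more restrictive hypothesis we prove that (1) is optimal for $M_1\ge2M_2-1$. For smaller $M_1$ an additive gap of at most $\log_2(M_2+1)$ remains; see Section \ref{questions}.

As an application, a finite union of sets that embed into $\R^k$ embeds into $\R^{2k+1}$, however many sets there are. We also embed the extended spaces of Grushin type, as conjectured in \cite[Section 5]{Seo}. The dimension exceeds the optimal one by an amount independent of the exponents. For Grushin planes the optimal dimension was found by Wu \cite{Wu} and by Romney and Vellis \cite{RV}.

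Besides \cite{Seo,Romney}, the closest earlier result is that of David and Semmes \cite[Chapter 17]{DS}: an embedding of a subset of $\R^k$ into $\R^N$ extends to $\R^k$ when $N\ge2k+1$. Qualitative general position and approximation theorems for locally bi-Lipschitz maps appear in \cite{LV,LT}. From Seo we take the coloring of Whitney pieces, the coordinate $\delta$, and the division of pairs of points by Whitney distance. Our colors, however, index successive perturbations inside one fixed space and never add coordinates. These perturbations use a quantitative form of \v Stan'ko's dimension of embedding \cite{Stanko}, and immersions of a punctured torus as in Kirby's torus trick \cite{Kirby}.

Section 2 develops these tools. Section 3 proves an extension theorem, deduces both results from it, and gives the examples. Section 4 contains the applications and Section 5 the remaining questions.

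\section{Preliminaries}

\subsection{Notation and Terminology}
Balls are closed. A space is $D$-\emph{doubling} if each bounded subset is covered by $D$ sets of at most half its diameter. A set is $(H,s)$-\emph{homogeneous} if, for $0<t\le R$, its $t$-separated subsets of diameter at most $R$ have at most $H(R/t)^s$ points. Its Assouad dimension is the infimum of the $s$ for which some $H$ exists. It is finite exactly when the set is doubling.

A set has \emph{Nagata dimension} at most $\ell$, with constant $c$, if for every $t>0$ it has a cover by sets of diameter at most $ct$ such that each subset of diameter at most $t$ meets at most $\ell+1$ members. All these properties pass quantitatively to subsets and bi-Lipschitz images.

A quantity is \emph{controlled} if it depends only on $N$, $\ell$ and the constants and moduli in the hypotheses of the statement at hand. For $u>0$, we write $[u]$ for the largest integer power of $2$ not exceeding $u$.

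\begin{rem}\label{cubes}
The Christ--Whitney cubes $Q$ of \cite{Seo,Romney} are disjoint and have dense union in $X\setminus Y$. Each satisfies $\diam Q\le C\dist(Q,Y)$ and contains a ball of radius comparable to $\dist(Q,Y)$. A cube meeting $B(x,3\delta(x)/4)$ therefore has $\dist(Q,Y)$ comparable to $\delta(x)$. By doubling there are boundedly many such cubes, and their closures cover $W(x)$. Embeddings extend to closures. Hence uniform embeddings of the cubes give uniformly Whitney-local embeddings into the same space.
\end{rem}

\subsection{Basic Theorems}
We use McShane's extension theorem in the following form. If $Z\subset X$ and $U:Z\to\R^N$ is $L$-Lipschitz, then $U$ has a $\sqrt NL$-Lipschitz extension to $X$. If also $|U|\le\varphi$ on $Z$, where $\varphi\ge0$ is $L$-Lipschitz on $X$, we can arrange $|U|\le\sqrt N\varphi$ by truncating each coordinate to $[-\varphi,\varphi]$.

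\begin{thm}[Phillips \cite{Phillips}]\label{phillips}
Let $V$ be a parallelized $N$-manifold without compact components. Then $b\mapsto Db$ induces a bijection from the path components of the space of smooth immersions $V\to\R^N$, in the compact-open $C^1$ topology, to the homotopy classes of maps $V\to GL_N(\R)$.
\end{thm}

The next two theorems are needed only for the statements involving Nagata dimension.

\begin{thm}[\v Stan'ko \cite{Stanko,Stanko5}; see {\cite[Theorem 1.4]{Edwards}}]\label{stanko}
Let $N\ge5$, and let $P\subset\R^N$ be compact, of topological dimension at most $\ell\le N-3$. Suppose that each point of $P$ has arbitrarily small neighborhoods $O$ with $O\setminus P$ simply connected. Then $P$ has dimension of embedding at most $\ell$. That is, for every $\epsilon>0$ there is a compact polyhedron $\Gamma$ of dimension at most $\ell$ such that $P$ can be carried into any neighborhood of $\Gamma$ by a homeomorphism of $\R^N$ which moves points by at most $\epsilon$ and is the identity outside the $\epsilon$-neighborhood of $P$.
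\end{thm}

\begin{thm}[Sullivan \cite{Sullivan}; see \cite{TV}]\label{sullivan}
Let $N\ne4$ and let $O\subset\R^N$ be open. A homeomorphism of $\R^N$ with compact support in $O$ can be uniformly approximated by bi-Lipschitz homeomorphisms with compact support in $O$.
\end{thm}

\subsection{Whitney Nets}
A \emph{gauge} on a $D$-doubling space $Z$ is a $1$-Lipschitz function $\sigma:Z\to[0,\infty)$. Put $\Omega_\sigma=\{\sigma>0\}$ and, for $x\in\Omega_\sigma$ and $K\ge1$,
\[
V_\sigma(x,K)=\{y: d(x,y)\le K\sigma(x),\ \sigma(y)\ge\sigma(x)/K\}.
\]
For $\mu>0$, this set is covered by $C(D,K,\mu)$ balls $B(y,\mu\sigma(y))$ centered in it: take a maximal $\mu\sigma(x)/K$-separated subset. The next lemma is a variant of Seo's coloring lemma.

\begin{lemma}\label{net}
Let $0<\lambda\le1/10$ and $K\ge5$. There is a set of centers $a\in\Omega_\sigma$, colored with $M=M(D,\lambda,K)$ colors, such that
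\begin{enumerate}
\item the balls $B_a=B(a,\lambda\sigma(a))$ cover $\Omega_\sigma$;
\item distinct centers of one color satisfy $d(a,b)>K\min\{\sigma(a),\sigma(b)\}$;
\item for $x\in\Omega_\sigma$, the ball $B(x,\sigma(x)/2)$ meets $2B_a=B(a,2\lambda\sigma(a))$ for at most one center $a$ of each color.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal set with $d(a,b)>\lambda\min\{\sigma(a),\sigma(b)\}$ for $a\ne b$. Maximality gives (1). Join $a$ to $b$ if the inequality in (2) fails. Then $\sigma(b)\ge\sigma(a)/(K+1)$, so the neighbors of $a$ form a $\lambda\sigma(a)/(K+1)$-separated subset of $B(a,K\sigma(a))$. The graph has bounded degree, and greedy coloring gives (2). A center as in (3) has $\sigma(a)\ge2\sigma(x)/5$ and $d(a,x)\le\sigma(x)$, so (3) follows from (2).
\end{proof}

\subsection{Tame Sets}
Fix an integer $0\le\ell<N$ and put $p=N-\ell-1$. The following definition says that $p$-dimensional sets can be pushed off $S$, uniformly at all scales.

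\begin{defn}
A set $S\subset\R^N$ is \emph{$\ell$-tame}, or simply \emph{tame}, with modulus $\omega:[1,\infty)\to[1,\infty)$ if the following holds. For all $H\ge1$ and $\rho>0$, and every $(H,p)$-homogeneous $Q\subset\R^N$ with $\diam Q\le H\rho$, there is an $\omega(H)$-bi-Lipschitz homeomorphism $g$ of $\R^N$ such that $|g-\id|\le\rho$, $g$ is the identity outside the $\rho$-neighborhood of $Q$, and
\[
\dist(g(Q),S)\ge\rho/\omega(H).
\]
\end{defn}

Whenever we say that the sets of a family are tame, we mean that they have a common modulus. In conclusions this modulus is controlled.

\begin{lemma}\label{ops}
\begin{enumerate}
\item Subsets, closures, finite unions, and images under bi-Lipschitz homeomorphisms of $\R^N$ of tame sets are tame.
\item If $h:P\to\R^N$ is $L$-bi-Lipschitz with tame image and $U:P\to\R^N$ is $(2\sqrt NL)^{-1}$-Lipschitz, then $h+U$ is $2L$-bi-Lipschitz with tame image.
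\item Let $T$ be tame. Suppose that, for every $\rho>0$, the part of $S$ outside the $\rho$-neighborhood of $T$ meets every ball of radius $\rho$ in a tame set. Then $S$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Subsets and closures are clear, and images are handled by conjugation. For a union $T\cup S'$, let $Q,H,\rho$ be given. Apply the definition to $T$ and $Q$ at scale $\rho/4$. This gives $g_1$ with $\dist(g_1(Q),T)\ge\theta\rho$, where $\theta\le1/4$ is controlled. Apply it to $S'$ and $g_1(Q)$ at scale $\theta\rho/2$, obtaining $g_2$. Then $g=g_2g_1$ works. Note that $|g-\id|\le\rho/2$ and $\dist(g(Q),T)\ge\theta\rho/2$.

(2) Extend $U\circ h^{-1}$ to a $\frac12$-Lipschitz map $\tilde U$ of $\R^N$. Then $h+U=(\id+\tilde U)\circ h$, and $\id+\tilde U$ is a $2$-bi-Lipschitz homeomorphism.

(3) Repeat the argument for unions. Take for $S'$ the part of $S$ that lies within $\rho$ of $Q$ and outside the $\theta\rho/4$-neighborhood of $T$. It is covered by a controlled number of balls of radius $\theta\rho/4$, so it is tame. The rest of $S$ has distance at least $\theta\rho/4$ from $g(Q)$.
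\end{proof}

\begin{lemma}\label{examples}
A set $S\subset\R^N$ is $\ell$-tame, with controlled modulus, in each of the following cases.
\begin{enumerate}
\item $S$ is $(H_0,s)$-homogeneous with $s<\ell+1$.
\item $N\ge5$, $\ell\le N-3$, and $S$ is a subset of a hyperplane with Nagata dimension at most $\ell$ and constant $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling it suffices to treat $\rho=1$.

(1) This is the usual general position argument; compare \cite[Section 6]{LV}. Let $\chi=\max\{0,1-\dist(\cdot,Q)\}$ and $g=\id+\chi v$ with $|v|\le1/2$. For $\theta\le1$, take $\theta$-nets of $Q$ and of the part of $S$ within distance $2$ of $Q$. The vectors $v$ with $\dist(Q+v,S)<\theta$ lie in $C\theta^{-p-s}$ balls of radius $3\theta$. Their volume is at most $C'\theta^{\ell+1-s}$, so a good $v$ exists for a controlled $\theta$.

(2) Suppose that for some $H$ no value of $\omega(H)$ serves all such sets. Choose $S_i$ and $Q_i\ni0$ for which the value $i$ fails. The sets $P_i=S_i\cap B(0,H+2)$ are then nonempty. Pass to a subsequence along which the closures of $Q_i$ and $P_i$ converge in the Hausdorff metric to $Q$ and $P$. Then $Q$ is $(H,p)$-homogeneous and $P$ lies in a hyperplane. Take a Nagata cover of $P_i$ at scale $t$. For large $i$, the open $t/4$-neighborhoods of its members cover $P$ with multiplicity at most $\ell+1$. Hence $P$ has topological dimension at most $\ell$.

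It suffices to find a bi-Lipschitz homeomorphism $g$ with $g(Q)\cap P=\emptyset$ and $|g-\id|\le1/2$, equal to the identity outside the $\frac12$-neighborhood of $Q$. Indeed, this one map serves $S_i,Q_i$ for all large $i$ with a fixed constant, a contradiction.

Let $P'=\{z\in P:\dist(z,Q)\le1/4\}$, and take the hyperplane to be $\{z_N=0\}$. Let $O=O'\times(-t,t)$ be an open cube centered on it. Since $\dim P'\le N-3$, the set $O'\setminus P'$ is nonempty and connected. Now $O\setminus P'$ is the union of the two contractible open sets
\[
\{z\in O:\pm z_N>0\}\cup\big((O'\setminus P')\times(-t,t)\big),
\]
whose intersection is connected. So $O\setminus P'$ is simply connected, and Theorem \ref{stanko} applies to $P'$ with $\epsilon=1/32$. Let $\Gamma$ be the resulting polyhedron.

As $\ell+p<N$, the set $\Gamma-Q$ has measure zero. Choose $|v|\le\epsilon$ with $(Q+v)\cap\Gamma=\emptyset$, and put $g_1=\id+v\max\{0,1-4\dist(\cdot,Q)\}$. Theorem \ref{stanko} gives an $\epsilon$-small homeomorphism $g_2$, supported within $\epsilon$ of $P'$, with $g_2(P')\cap(Q+v)=\emptyset$. Then $g_2^{-1}g_1$ moves points by at most $2\epsilon$ and is supported within $1/4+\epsilon$ of $Q$. It carries $Q$ off $P'$, and hence off $P$. Approximate it by Theorem \ref{sullivan} to get $g$.
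\end{proof}

\begin{lemma}\label{push}
Let $2\ell<N$ and let $S,T\subset\R^N$ be $\ell$-tame. There is a controlled $C$ such that for every $\rho>0$ there are $C$-bi-Lipschitz homeomorphisms $\Phi_\tau$ of $\R^N$, $0\le\tau\le1$, with
\[
\Phi_0=\id,\qquad|\Phi_\tau-\Phi_{\tau'}|\le C\rho|\tau-\tau'|,\qquad\dist(\Phi_1(S),T)\ge\rho/C.
\]
\end{lemma}

\begin{proof}
Assume $\rho=1$. Call a family of $C$-bi-Lipschitz homeomorphisms with the first two properties, for a controlled $C$, a \emph{push}. Compositions and inverses of pushes are pushes. A homeomorphism $g$ with controlled bi-Lipschitz constant that is the identity outside $B(0,3)$ is the end of the push $\tau g(\cdot/\tau)$, which is supported in the same ball (Alexander's trick).

Let $\Sigma$ be the set of points with at least $\ell+1$ integer coordinates. Its intersections with unit balls are uniformly $p$-homogeneous. We first push $\Sigma$ off $S$. Cover $\R^N$ by unit balls, divided into $M(N)$ classes so that centers in one class are more than $6$ apart. At stage $j$, for each ball $B$ of class $j$, apply the tameness of $S$ to the current image of $\Sigma\cap B$ at a scale $\rho_j$. This moves that image to a controlled distance $\theta_j$ from $S$. Choose the scales successively, with $\sum\rho_j\le1$ and $\rho_i\le\theta_j/(2M)$ for $i>j$. The homeomorphisms used at one stage are supported in the disjoint balls $3B$, so together they form the end of a push. After the last stage the image of $\Sigma$ has distance at least $\min_j\theta_j/2$ from $S$.

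The inverse push carries $S$ to a controlled distance from $\Sigma$. Thus, for a controlled $c\le1/4$, every point of the image of $S$ has at least $N-\ell$ coordinates in $[c,1-c]+\Z$. Let $\phi$ be the homeomorphism of $\R$ that commutes with integer translations and maps $[0,c]$, $[c,1-c]$, $[1-c,1]$ increasingly and affinely onto $[0,\frac25]$, $[\frac25,\frac35]$, $[\frac35,1]$. Apply $(1-\tau)\id+\tau\phi$ in each coordinate. Altogether we obtain a push $\Theta_\tau$ such that every point of $\Theta_1(S)$ has at least $N-\ell$ coordinates within $1/10$ of $\frac12+\Z$.

Do the same for $T$, and then translate by $\tau(\frac12,\dots,\frac12)$. This gives a push $\Theta'_\tau$ such that every point of $\Theta_1'(T)$ has at least $N-\ell$ coordinates within $1/10$ of $\Z$. Since $2(N-\ell)>N$, the two images are at least $3/10$ apart. Put $\Phi_\tau=(\Theta'_\tau)^{-1}\Theta_\tau$.
\end{proof}

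\subsection{Wrapping Maps}
The next lemma folds $\R^N$ into a ball of variable radius. The differential degenerates only near a lattice.

\begin{lemma}\label{wrap}
For $0<\gamma<1/4$ there are $C_0=C_0(N,\gamma)\ge1$ and smooth maps $\beta_u:\R^N\to\R^N$, $u>0$, such that
\begin{enumerate}
\item $|\beta_u|\le C_0u$, $\|D\beta_u\|\le C_0$ and $|\beta_u-\beta_{u'}|\le C_0|u-u'|$;
\item $\|D\beta_u(z)-D\beta_{u'}(z')\|\le C_0(|z-z'|+|u-u'|)/u$ if $u/2\le u'\le2u$;
\item $\|D\beta_u(z)^{-1}\|\le C_0$ if $\dist(z,[u]\Z^N)\ge\gamma u$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{phillips}, the punctured torus $(\R^N\setminus\Z^N)/\Z^N$ has an immersion $b$ into $\R^N$ with $Db$ homotopic to the constant identity matrix. View $b$ as a periodic map. Both $b$ and $\hat b=2b(\cdot/2)$ are immersions of $(\R^N\setminus\Z^N)/2\Z^N$, and both differentials are homotopic to the identity matrix. By the same theorem they are joined by a path of immersions.

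The set $E=\{z:\dist(z,\Z^N)\ge\gamma\}$ is compact modulo $2\Z^N$. So we can choose $b=b_0,b_1,\dots,b_m=\hat b$ along the path such that all convex combinations of two consecutive maps have invertible differential on $E$. Let $\xi$ be a smooth $\Z^N$-periodic function that vanishes near $\Z^N$ and equals $1$ at distance at least $\gamma/4$ from it. Consider the smooth $2\Z^N$-periodic maps
\[
\xi b_0,\ \xi b_1,\ \dots,\ \xi b_m,\ 2(\xi b)(\cdot/2).
\]
The last two agree near $E$. Let $\beta_u$, $1\le u\le2$, run through this list piecewise affinely in $u$. Then $\beta_2=2\beta_1(\cdot/2)$, so the rule $\beta_{2u}=2\beta_u(\cdot/2)$ extends the family continuously to all $u>0$. The estimates hold for $1\le u<2$ by compactness, and they are invariant under this rule.
\end{proof}

\section{Bi-Lipschitz embeddings in a fixed dimension}

Throughout this section $2\ell<N$, and tame means $\ell$-tame. Both main results follow from one extension theorem.

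\begin{thm}\label{main}
Let $X$ be $D$-doubling and let $Y\subset X$ be nonempty and closed. Suppose that every Whitney ball is a union of $r$ sets, each having an $L$-bi-Lipschitz embedding into $\R^N$ whose image is tame with modulus $\omega$. Let $f:Y\to\R^N$ be $L$-bi-Lipschitz, and assume that either
\begin{enumerate}
\item[(a)] $f(Y)$ lies in a hyperplane, or
\item[(b)] $f(Y)$ is tame with modulus $\omega$.
\end{enumerate}
Then $f$ extends to an embedding $F:X\to\R^N$ whose bi-Lipschitz constant depends only on $N,\ell,D,r,L,\omega$. In case \textup{(b)}, $F(X)$ is tame.
\end{thm}

\noindent{\bf Outline of Proof.}
We divide $X\setminus Y$ into boundedly many families of well separated pieces and attach one family at a time. Suppose the current map is bi-Lipschitz on $A$, and let $\sigma=\dist(\cdot,A)$. We change the map by a small multiple of $\sigma$. This does no harm to pairs with $d(x,y)\gg\sigma$. Pairs with $d(x,y)\ll\sigma$ are separated by adding a wrapped copy of the local embedding (Subsection \ref{sub:local}). The remaining pairs are separated by ambient pushes (Subsection \ref{sub:middle}). Tameness is preserved at every step, so the process can be repeated.

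\begin{defn}
Let $\sigma$ be a gauge on a doubling space $Z$, and let $0<\mu\le1/2$. A map $G:\Omega_\sigma\to\R^N$ is \emph{$\mu$-regular} if its restrictions to the balls $B(x,\mu\sigma(x))$, $x\in\Omega_\sigma$, are bi-Lipschitz with a common constant and have tame images.
\end{defn}

For such a map the sets $G(V_\sigma(x,K))$ are tame, by Lemma \ref{ops}(1).

\subsection{Separation at Bounded Whitney Distance}\label{sub:middle}

\begin{lemma}\label{middle}
Let $G$ be $\mu$-regular with constant $L$, and let $K\ge2$ and $\epsilon>0$. Let sets $T(x)\subset\R^N$, $x\in\Omega_\sigma$, be given such that the sets
\[
T_a=B(G(a),\sigma(a)/4)\cap\bigcup_{x\in B(a,\sigma(a)/2)}T(x),\qquad a\in\Omega_\sigma,
\]
are tame. Then there is a map $F$ with $|F-G|\le\epsilon\sigma$, which is $\mu$-regular for the same $\mu$ with controlled constant and modulus, such that for a controlled $c>0$ and all $x\in\Omega_\sigma$,
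\begin{enumerate}
\item $\dist(F(x),T(x))\ge c\sigma(x)$;
\item $|F(x)-F(y)|\ge c\sigma(x)$ if $y\in V_\sigma(x,K)$ and $d(x,y)\ge\sigma(x)/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $\epsilon\le1/20$. Apply Lemma \ref{net} with $\lambda=\min\{\mu,(20KL)^{-1}\}$ and with $9K^2$ in place of $K$. For each center $a$, let $\chi_a:Z\to[0,1]$ be $(\lambda\sigma(a))^{-1}$-Lipschitz, equal to $1$ on $B_a$ and to $0$ off $2B_a$. Put
\[
E_a=\{y\in V_\sigma(a,2K):d(a,y)\ge\sigma(a)/(2K)\}.
\]
If $x\in B_a$ and $y$ is as in (2), then $y\in E_a$. The set $E_a$ misses $2B_a$. If it meets $2B_b$, then
\[
\sigma(a)/(3K)\le\sigma(b)\le4K\sigma(a),\qquad d(a,b)\le3K\sigma(a),
\]
so $b$ does not have the color of $a$.

We construct $\mu$-regular maps $G=G_0,G_1,\dots,G_M=F$. Suppose that $G_{j-1}$ has been constructed, with constant $L_{j-1}$. For $a$ of color $j$, the sets $G_{j-1}(B_a)$ and $G_{j-1}(E_a)\cup T_a$ are tame. Apply Lemma \ref{push} to them with $\rho=\rho_j\sigma(a)$, obtaining $\Phi^a_\tau$. The constant $C_j$ given by that lemma does not depend on $\rho_j$, which we choose afterwards. Define
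\[
G_j(x)=\Phi^a_{\chi_a(x)}(G_{j-1}(x))\quad\text{for $x\in2B_a$, $a$ of color $j$},
\]
and $G_j=G_{j-1}$ elsewhere. Then $|G_j-G_{j-1}|\le2C_j\rho_j\sigma$. Since $G_j=G_{j-1}$ on $E_a$,
\begin{equation}\label{gap}
\dist\big(G_j(B_a),\,G_j(E_a)\cup T_a\big)\ge\theta_j\sigma(a),\qquad\theta_j=\rho_j/C_j.
\end{equation}

We check that $G_j$ is $\mu$-regular. A ball $B=B(x,\mu\sigma(x))$ meets $2B_a$ for at most one $a$ of color $j$. If there is none, then $G_j=G_{j-1}$ on $B$. Otherwise extend $\chi_a\circ(G_{j-1}|_B)^{-1}$ to a function $\tilde\chi:\R^N\to[0,1]$ with Lipschitz constant $L_{j-1}/(\lambda\sigma(a))$. On $B$ we have $G_j=\Psi\circ G_{j-1}$, where $\Psi(z)=\Phi^a_{\tilde\chi(z)}(z)$. Moreover,
\[
|\Psi(z')-\Phi^a_{\tilde\chi(z)}(z')|\le C_j\rho_jL_{j-1}\lambda^{-1}|z-z'|.
\]
If $\rho_j\le\lambda/(2C_j^2L_{j-1})$, it follows that $\Psi$ is $2C_j$-bi-Lipschitz. It is onto by invariance of domain. So $G_j$ is $\mu$-regular by Lemma \ref{ops}(1).

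We require also that $2C_j\rho_j\le\epsilon/M$, and that $2C_j\rho_j\le\theta_i/(10KM)$ for all $i<j$. Then $|F-G|\le\epsilon\sigma$. For $a$ of color $j$, the later stages move a point of $B_a$ and a point of $E_a$ by a total of at most $\theta_j\sigma(a)/2$. Hence \eqref{gap} holds for $F$ with $\theta_j/2$. This proves (2), and it proves (1) for the points of $T(x)$ in $T_a$, where $x\in B_a$. The other points of $T(x)$ are at distance at least $\sigma(a)/4$ from $G(a)$, while $|F(x)-G(a)|\le\sigma(a)/8$.
\end{proof}

\subsection{Separation at Small Whitney Distance}\label{sub:local}

\begin{lemma}\label{small}
Let $G:Z\to\R^N$ be $L$-Lipschitz, let $h:\Omega_\sigma\to\R^N$ be $\frac12$-regular, and let $\epsilon>0$. Then there is a $\mu$-regular map $F:\Omega_\sigma\to\R^N$ with $|F-G|\le\epsilon\sigma$. The number $\mu$, the constant and the modulus are controlled.
\end{lemma}

\begin{proof}
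Let $u=\kappa\sigma$, where $\kappa\le1/2$ is chosen below. The map $h$ is $\frac12$-regular for the gauge $u$, with data independent of $\kappa$. Apply Lemma \ref{middle} to $h$ for this gauge, with $K=2$, $\epsilon=1$ and $T(x)=[u(x)]\Z^N$. Each set $T_a$ lies in the lattice $\frac12[u(a)]\Z^N$ and has boundedly many points, so it is tame by Lemma \ref{examples}(1). We obtain a map $\tilde h$ that is $\frac12$-regular for $u$, with constant $\tilde L$, and satisfies
\[
\dist(\tilde h(x),[u(x)]\Z^N)\ge\gamma u(x).
\]
The numbers $\tilde L$ and $\gamma<1/4$ do not depend on $\kappa$. Take $\beta_u$ and $C_0$ from Lemma \ref{wrap}, and set
\[
\eta=\frac1{2\sqrt NC_0\tilde L},\quad\Lambda=\frac{3L}\eta,\quad\kappa=\min\Big\{\frac\eta{3C_0},\frac\epsilon{\Lambda C_0}\Big\},\quad\nu=\frac\eta{3C_0\tilde L(\tilde L+1)}.
\]
Define
\[
F(x)=G(x)+\Lambda\,\beta_{u(x)}(\tilde h(x)).
\]
Then $|F-G|\le\Lambda C_0\kappa\sigma\le\epsilon\sigma$.

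Fix $x$, and let $J=D\beta_{u(x)}(\tilde h(x))$, a $C_0$-bi-Lipschitz linear map. Let $y,y'\in B(x,\nu u(x))$. By Lemma \ref{wrap}(1),
\[
|\beta_{u(y)}(\tilde h(y'))-\beta_{u(y')}(\tilde h(y'))|\le C_0\kappa\,d(y,y')\le\tfrac\eta3d(y,y').
\]
By Lemma \ref{wrap}(2), $\|D\beta_{u(y)}-J\|\le C_0(\tilde L+1)\nu$ on the segment from $\tilde h(y)$ to $\tilde h(y')$. Hence
\[
\big|\beta_{u(y)}(\tilde h(y))-\beta_{u(y)}(\tilde h(y'))-J(\tilde h(y)-\tilde h(y'))\big|\le\tfrac\eta3d(y,y').
\]
Also $G/\Lambda$ is $\frac\eta3$-Lipschitz. Thus $F/\Lambda-J\tilde h$ is $\eta$-Lipschitz on $B(x,\nu u(x))$. On this ball $J\tilde h$ is $C_0\tilde L$-bi-Lipschitz with tame image. By Lemma \ref{ops}(2), $F$ is $\mu$-regular for $\sigma$, with $\mu=\nu\kappa$.
\end{proof}

\subsection{The Global Embedding}
We return to the setting of Theorem \ref{main} and fix a Lipschitz extension $F_0:X\to\R^N$ of $f$. In case (a) we assume that $f(Y)\subset\R^{N-1}\times\{0\}$ and take $\delta$ as the last coordinate of $F_0$. Then any map within $\delta/2$ of $F_0$ has last coordinate between $\delta/2$ and $3\delta/2$.

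Call a pair $(A,F)$ \emph{admissible} if
\begin{itemize}
\item $A\supset Y$ is closed, and $F:X\to\R^N$ is Lipschitz on $X$ and bi-Lipschitz on $A$;
\item in case (a) the sets $F(A\cap W(x))$, $x\notin Y$, are tame, and in case (b) the set $F(A)$ is tame.
\end{itemize}
The pair $(Y,F_0)$ is admissible.

\begin{prop}\label{step}
Let $(A,F')$ be admissible, with $|F'-F_0|\le\delta/4$. Let $E$ be relatively closed in $X\setminus Y$, and let $h:E\to\R^N$ be $L$-bi-Lipschitz with tame image on each set $E\cap W(x)$. For $0<\epsilon\le1/12$ there is an admissible pair $(A\cup E,F)$, with controlled data, such that $|F-F'|\le3\sqrt N\epsilon\delta$.
\end{prop}

\begin{proof}
Let $L'\ge1$ bound the Lipschitz constant of $F'$ and its bi-Lipschitz constant on $A$. We work in the closed set $Z=A\cup E$, with the gauge $\sigma=\dist(\cdot,A)\le\delta$. Then $\Omega_\sigma=E\setminus A$, and $h$ is $\frac12$-regular.

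\emph{Step 1: the obstacle is tame.} We claim that if $|G-F'|\le\sigma/4$ on $\Omega_\sigma$, then the sets $F'(A)\cap B(G(a),\sigma(a)/4)$ are tame. In case (b) this is clear. In case (a), let $S$ be the set of $y\in A$ with $|F'(y)-G(a)|\le\sigma(a)/4$. Comparing last coordinates gives $\delta(a)/6\le\delta(y)\le4\delta(a)$ on $S$. Also $\diam S\le L'\delta(a)/2$. So $S\subset V_\delta(y_0,24L')$ for any $y_0\in S$. Thus $S$ is covered by a controlled number of Whitney balls, and $F'(S)$ is tame.

\emph{Step 2: construction.} Lemma \ref{small} gives a $\mu$-regular $G_1$ with $|G_1-F'|\le\epsilon\sigma$. Apply Lemma \ref{middle} with $T(x)=F'(A)$ and $K=2$. It gives a $\mu$-regular $G_2$ with $|G_2-G_1|\le\epsilon\sigma$ and $\dist(G_2(x),F'(A))\ge c\sigma(x)$. Now put
\[
K=\max\{1/\mu,\ 8L'/c,\ 20L'^2\}.
\]
Apply Lemma \ref{middle} to $G_2$, with the same $T(x)$, this $K$, and $\min\{\epsilon,c/2\}$ in place of $\epsilon$. Call the resulting $\mu$-regular map $F$, and set $F=F'$ on $A$. On $Z$ we have $|F-F'|\le3\epsilon\sigma\le\sigma$, and therefore
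\begin{equation}\label{height}
\tfrac c2\,\sigma(x)\le\dist(F(x),F'(A))\le2L'\sigma(x).
\end{equation}

\emph{Step 3: $F$ is bi-Lipschitz on $Z$.} Let $x,y\in Z$ with $\sigma(x)\ge\sigma(y)$, and write $d=d(x,y)$. We may assume $\sigma(x)>0$. If $d\le\mu\sigma(x)$, regularity gives both bounds. Otherwise
\[
|F(x)-F(y)|\le L'd+2\sigma(x)\le(L'+2/\mu)d,
\]
and for the lower bound there are three cases.

If $d\ge K\sigma(x)$, choose $x',y'\in A$ within $2\sigma(x)$ of $x,y$. Then $|F(x)-F'(x')|$ and $|F(y)-F'(y')|$ are at most $3L'\sigma(x)$. Hence
\[
|F(x)-F(y)|\ge\frac{d-4\sigma(x)}{L'}-6L'\sigma(x)\ge\frac d{2L'}.
\]

If $d<K\sigma(x)$ and $\sigma(y)<\sigma(x)/K$, then \eqref{height} gives
\[
|F(x)-F(y)|\ge\frac{c\,\sigma(x)}4\ge\frac{c\,d}{4K}.
\]

In the remaining case $y\in V_\sigma(x,K)$ and $d>\mu\sigma(x)\ge\sigma(x)/K$. Lemma \ref{middle}(2) bounds $|F(x)-F(y)|$ below by a controlled multiple of $\sigma(x)\ge d/K$.

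\emph{Step 4: tameness.} Let $L''$ be the bi-Lipschitz constant of $F$ on $Z$. In case (a), fix $x_0\notin Y$ and put $W=W(x_0)$, $R=\delta(x_0)$ and $T=F(A\cap V_\delta(x_0,4))$. In case (b), put $W=X$, $R=\infty$ and $T=F(A)$. In both cases $T$ is tame.

Let $\rho>0$. If $y\in Z\cap W$ and $\sigma(y)<\min\{\rho/L'',R/4\}$, then $F(y)$ is within $\rho$ of $T$. Consider the part of $F(Z\cap W)$ outside the $\rho$-neighborhood of $T$. Its intersection with a ball of radius $\rho$ is the image of a set of diameter at most $\min\{2L''\rho,R\}$, on which $\sigma\ge\min\{\rho/L'',R/4\}$. Such a set is covered by a controlled number of balls $B(y,\mu\sigma(y))$, so its image is tame. By Lemma \ref{ops}(3), $F(Z\cap W)$ is tame.

Finally, $F-F'$ is Lipschitz on $Z$ and bounded by $3\epsilon\delta$. Extend it to a Lipschitz map on $X$ bounded by $3\sqrt N\epsilon\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
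Apply Lemma \ref{net} to the gauge $\delta$, with $\lambda=1/10$ and $K=5$. Each $B_a$ is a union of $r$ sets $P_{a,1},\dots,P_{a,r}$ with $L$-bi-Lipschitz embeddings that have tame images. Passing to closures, we may assume that these sets are closed. For each color $j$ and each $i\le r$, form the union of the $P_{a,i}$ over the centers $a$ of color $j$. This gives $q=Mr$ sets $E_1,\dots,E_q$ covering $X\setminus Y$. A Whitney ball meets at most one piece of each of them. So each is relatively closed in $X\setminus Y$, and the embeddings of its pieces combine into a map $h$ as in Proposition \ref{step}.

Start from $(Y,F_0)$ and apply the proposition to $E_1,\dots,E_q$ in turn, with $\epsilon=(12\sqrt Nq)^{-1}$. After $i$ steps the map is within $i\delta/(4q)$ of $F_0$, so the hypothesis is always met. The last pair is $(X,F)$, and $F=f$ on $Y$.
\end{proof}

\begin{proof}[Proof of the embedding statements in Theorems \ref{same} and \ref{formula}]
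In Theorem \ref{same} the two conditions are clearly necessary. For the converse let $\ell=\lceil N/2\rceil-1$, so that $2\ell<N$. The space $X$ is $(H,s)$-homogeneous for some $s<\ell+1$. By Lemma \ref{examples}(1), all $L$-bi-Lipschitz images in $\R^N$ of subsets of $X$ are tame. Apply case (b) of Theorem \ref{main}.

In Theorem \ref{formula}, the space $\R^{M_1}$ lies in a hyperplane of $\R^N$, and we apply case (a). For (1) take $\ell=M_2$; then $\R^{M_2}\subset\R^N$ is tame by Lemma \ref{examples}(1). For (2), the space $\R^{M_2}$ lies in a hyperplane, and $N\ge\max\{2\ell+1,5\}$ implies $\ell\le N-3$. So the local images are tame by Lemma \ref{examples}(2).
\end{proof}

\subsection{Sharpness}\label{sub:sharp}
For $k\ge1$, let $\Delta_k\subset\R^{2k+3}$ be the $k$-skeleton of the standard $(2k+2)$-simplex, with the Euclidean metric. It is compact and connected, and $\dim_A\Delta_k=k$. By the van Kampen--Flores theorem \cite[Chapter 5]{Matousek}, it has no topological embedding into $\R^{2k}$.

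\emph{Example 1.} Let $X=\Delta_k$ and let $Y$ be its $(k-1)$-skeleton. A linear map in general position embeds $Y$ into $\R^{2k-1}$. Suppose that $x,y$ lie in different open $k$-faces. Some coordinate has $x_i>0=y_i$, so $|x-y|\ge x_i\ge\delta(x)/2$. Now let $S\subset X\setminus Y$ satisfy $\diam S\le K\dist(S,Y)$. Its parts in different faces are at least $\diam S/(2K)$ apart. Place isometric copies of these parts in $\R^k$, at mutual distances comparable to $\diam S$. This embeds $S$ with a constant depending only on $K$ and $k$. In particular, the Whitney balls and Seo's enlarged cubes $Q^{**}$ embed uniformly into $\R^k$.

Given $N$, take $k=\lceil N/2\rceil$. Then $k\le2k-1\le N\le2k$, so this example proves the last assertion of Theorem \ref{same}.

\emph{Example 2.} Let $X\subset\R^{M_1+1}$ be the union of $Y=\R^{M_1}$ and an orthogonal ray. The set $X\setminus Y$ embeds isometrically into $\R$. A bi-Lipschitz map $Y\to\R^{M_1}$ has open and closed image, so it is onto. Hence $X$ does not embed into $\R^{M_1}$.

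\emph{Example 3.} Let $X$ consist of $\Delta_{M_2}$ and one more point at distance $10$ from all its points, and let $Y$ be that point. Every Whitney ball is a union of finitely many fixed faces, each isometric to a subset of $\R^{M_2}$. The open top-dimensional faces even form a Christ--Whitney decomposition in the sense of \cite{Romney}. But $X$ does not embed into $\R^{2M_2}$.

Examples 2 and 3 show that Theorem \ref{formula}(1) is optimal for all $M_1,M_2$. This completes the proofs of both theorems.

\section{Applications}

\subsection{Unions and Extensions}
For a union of $r$ sets that embed into $\R^k$, iterating the theorem of Lang and Plaut gives dimension $rk+r-1$. The dependence on $r$ can be removed.

\begin{cor}
Let $X$ be a finite union of sets, each of which embeds into $\R^k$. Then $X$ embeds into $\R^{2k+1}$, and this is optimal. If $\dim_AX<\lceil k/2\rceil$, then $X$ embeds into $\R^k$. If $X$ has Nagata dimension at most $\ell$, then it embeds into $\R^N$ with $N=\max\{k+1,2\ell+1,5\}$.
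\end{cor}

\begin{proof}
The space $X$ is doubling. Apply Theorems \ref{same} and \ref{formula} with $Y$ a point. The space $\Delta_k$ shows optimality.
\end{proof}

The next consequence of Theorem \ref{same} reduces to the theorem of David and Semmes when $X$ is a linear subspace.

\begin{cor}
If $X\subset\R^N$ and $\dim_AX<\lceil N/2\rceil$, then every embedding of a subset of $X$ into $\R^N$ extends to an embedding of $X$ into $\R^N$.
\end{cor}

\subsection{Spaces of Grushin Type}
Let $n,m\ge1$, and let $\alpha^1,\dots,\alpha^m$ be $n$-tuples of nonnegative integers, of arbitrary lengths $|\alpha^j|=\sum_i\alpha^j_i$. Let $\mathbb G$ be $\R^n\times\R^m$ with the Carnot--Carath\'eodory distance $d$ defined by the vector fields $\partial/\partial x_i$ and $x^{\alpha^j}\partial/\partial y_j$. These are the extended spaces of Grushin type of \cite{Seo}. Put $a=\sum_j|\alpha^j|$.

\begin{thm}
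The space $\mathbb G$ embeds into $\R^N$ with $N=n+2m+1+\max\{n,a\}$. Every embedding needs dimension at least $m+\max\{n,a\}$.
\end{thm}

\begin{proof}
Put $w_j(x,\rho)=\rho\prod_i(|x_i|+\rho)^{\alpha_i^j}$. For $z=(x,y)$ let
\[
\operatorname{Box}(z,\rho)=\{(x',y'):|x_i'-x_i|\le\rho,\ |y_j'-y_j|\le w_j(x,\rho)\text{ for all }i,j\}.
\]
We have
\begin{equation}\label{box}
B(z,\rho)\subset\operatorname{Box}(z,\rho)\subset B(z,(3\sqrt n+m)\rho).
\end{equation}
The first inclusion follows by integrating along horizontal curves. For the second, increase each $|x_i|$ by $\rho$, adjust each $y_j$ at cost at most $\rho$, and then move to $x'$. Doubling $\rho$ multiplies the volume of the box by at most $2^{n+m+a}$. Hence Lebesgue measure is doubling, and so is $\mathbb G$.

Consider the finitely many model spaces
\begin{equation}\label{model}
\R^q\times\prod_{j=1}^m\big(\R,|\cdot|^{1/(1+b_j)}\big),\qquad0\le q\le n,\quad0\le b_j\le|\alpha^j|,
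\end{equation}
with integer $b_j$ and the maximum metric. They have Nagata dimension at most $\ell=n+m$, as one sees by dilating a standard cover at unit scale. The line $(\R,|\cdot|^{1/(1+b)})$ embeds into $\R^{b+2}$ \cite{Assouad}. So each model embeds into $\R^{n+2m+a}$, which lies in a hyperplane of $\R^N$. Since $N\ge2\ell+1\ge5$, the images are $\ell$-tame by Lemma \ref{examples}(2).

Let $Y_q$ be the closed set on which at most $q$ of the $x_i$ are nonzero. By \eqref{box}, $Y_0$ is bi-Lipschitz equivalent to the model with $q=0$ and $b_j=|\alpha^j|$.

Let $z=(x,y)\in Y_q\setminus Y_{q-1}$ and $I=\{i:x_i\ne0\}$. The distance from $z$ to $Y_{q-1}$ is $\delta=\min_{i\in I}|x_i|$. A point $(x',y')$ of $Y_q\cap B(z,\delta/2)$ has $|x_i'-x_i|\le|x_i|/2$ for $i\in I$, and hence $x_i'=0$ for $i\notin I$. So for $\rho\le\delta$ the number $w_j(x',\rho)$ is uniformly comparable to $c_j\rho^{1+b_j}$, where
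\[
c_j=\prod_{i\in I}|x_i|^{\alpha_i^j},\qquad b_j=\sum_{i\notin I}\alpha_i^j.
\]
By \eqref{box}, dividing each $y_j$ by $c_j$ embeds this Whitney ball into a model \eqref{model} with a uniform constant.

Starting from a tame embedding of $Y_0$, apply Theorem \ref{main}(b) to the pairs $Y_{q-1}\subset Y_q$ for $q=1,\dots,n$. Each step gives a tame embedding into the same $\R^N$, and $Y_n=\mathbb G$.

For the lower bound, $\mathbb G$ has topological dimension $n+m$, and $\dim_AY_0=m+a$.
\end{proof}

Iterating the earlier criterion along the same strata would also give an embedding, but without this control of the dimension.

\begin{rem}
Consider a $(Y,\beta)$-Grushin space over $\R^n$ that satisfies the H\"older condition of \cite{Romney}. Romney shows that it is doubling, that its metric on $Y$ is comparable to $|x-y|^{1-\beta}$, and that its Whitney cubes embed uniformly into $\R^n$. Assouad's embedding of the snowflaked line, applied in each coordinate, gives $M_1=n(\lfloor1/(1-\beta)\rfloor+1)\ge2n$. By Theorem \ref{formula}(1) the space embeds into $\R^{M_1+1}$. Unlike the dimension in \cite{Romney}, this does not depend on the H\"older constant.
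\end{rem}

\section{Questions and Remarks}\label{questions}

Seo's original hypothesis asks that each enlarged cube $Q^{**}$ embed into $\R^{M_2}$ as a whole. Examples 1 and 2 satisfy it. So Theorem \ref{formula}(1) is also optimal under that hypothesis when $M_1\ge2M_2-1$.

For smaller $M_1$ we have only the following bound. Write $M_2$ as a sum of $e$ distinct powers $2^i$, so that $e\le\log_2(M_2+1)$. Let $X$ be the product of the corresponding real projective spaces $\R P^{2^i}$, with a Riemannian metric. Let $Y$ be a finite net, so fine that each $Q^{**}$ lies in a chart. The normal Stiefel--Whitney class of $X$ in degree $M_2-e$ is nonzero, so $X$ has no topological embedding into $\R^{2M_2-e}$ \cite{Thom}. The best dimension thus lies between $2M_2+1-e$ and $2M_2+1$.

\begin{que}
What is the exact value under Seo's original hypothesis when $M_1\le2M_2-2$?
\end{que}

In Theorem \ref{formula}(2), the coordinate added to $\R^{M_2}$ serves only to make the local images tame.

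\begin{que}
Does the equivalence in Theorem \ref{same} hold for all doubling spaces of Nagata dimension less than $\lceil N/2\rceil$?
\end{que}

We have not tried to optimize the distortion. Our bounds deteriorate rapidly with the number of colors, and Lemmas \ref{examples}(2) and \ref{wrap} rely on compactness.

\begin{que}
For fixed $N$, $D$ and $r$, can the distortion in Theorem \ref{formula}(1) be bounded by a polynomial in the given distortions?
\end{que}

\end{document}
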